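\documentstyle[amssymb,aps,12pt]{revtex}
\begin{document}
\title{Diffraction without radial dephasing in circular traps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An atom in a circular trap can be split by one pulse of two Laguerre-Gaussian beams into counterrotating parts that interfere without mirrors. The centrifugal force couples these parts to the radial motion, which degrades the fringes. We show that in a pseudoharmonic ring the contrast has a lower bound that holds at all times and for all radial states, and we determine the optimal bound exactly. No other trap has this property. When the potential is smooth, and convex at large distance, five angular momenta suffice to single out the pseudoharmonic form. When all large angular momenta are used, continuity is enough.
\end{abstract}

\section{Introduction}

Laguerre-Gaussian (LG) beams carry orbital angular momentum \cite{Allen}, which they can pass on to an atom. Haroutyunyan and Nienhuis \cite{HN} showed that a pulse of two beams with opposite helicity splits a trapped atom into components that travel around the axis and meet again, so that an interferometer results without mirror pulses. Their analytical description assumes that the atom stays on a circle. To test this assumption they computed the evolution of one radial Gaussian in a cylindrical box, and found that the first fringes survive.

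Radial motion is a concern for any ring interferometer, because the radial state keeps a record of the angular momentum. Later proposals use tight guides \cite{Navez} or angular revivals \cite{Kialka,Bera}. In particular, Kia{\l}ka {\it et al.} \cite{Kialka} evaluated the centrifugal corrections for a narrow harmonic torus. Revivals in the box are only approximate \cite{Robinett}. For thermal atoms in two separate wells, the coherence time is known to be set by the mismatch of the two spectra \cite{Dupont}. This raises the question whether some ring protects the fringes for arbitrary times and radial temperatures, and if so, which.

The answer involves the pseudoharmonic potential, whose spectrum is familiar from molecules \cite{Davidson} and semiconductor rings \cite{Tan}. Its vibrational and rotational energies are additive. Classical orbits with related properties are classified by H\'enon's theory of isochrones \cite{Henon}, but quantum spectra are less rigid: a single equidistant spectrum is shared by infinitely many potentials \cite{McKean}. For a ball, Gobin {\it et al.} \cite{Gobin} proved that the spectra for a set of angular momenta with $\sum 1/\ell=\infty$ fix the potential, and that certain pairs of spectra fix a small potential. These results compare potentials with prescribed eigenvalues. In our problem neither the eigenvalues nor the size of the trap are given.

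We obtain two results, which to our knowledge are new. The first is the exact worst-case contrast in the pseudoharmonic ring, together with a reduction to one dimension whose error does not grow with time. The second is that this ring is the only trap in which the worst-case contrast can stay positive. Neither result assumes a narrow trap or a narrow radial state.

\section{General framework}

We set $\hbar=M=1$ and omit the free motion along the axis. The trap is
\begin{equation}
U(\rho)=\frac{b}{2\rho^{2}}+u(\rho),\qquad b\geq 0, \label{trap}
\end{equation}
where $u$ is continuous on $[0,a)$ and bounded below. Either there is a hard wall at a finite radius $a$, beyond which $u=\infty$, or $a=\infty$ and $u\to\infty$ at large $\rho$. A trap that is finite on the axis has $b=0$.

Radial wave functions are multiplied by $\sqrt{\rho}$, so that they are normalized with the measure $d\rho$. For angular momentum $m$ the radial Hamiltonian is
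\begin{equation}
H_{\mu}=-\frac12\frac{\partial^{2}}{\partial\rho^{2}}+\frac{\sigma}{2\rho^{2}}+u(\rho),\qquad \mu=\sqrt{m^{2}+b},\qquad \sigma=\mu^{2}-\frac14 ,
\end{equation}
with the regular (Friedrichs) boundary condition on the axis. Its eigenvalues $E_n(\mu)$, $n=0,1,\ldots$, are simple and strictly increasing in $\mu$. We write $W_\mu(t)=\exp(-itH_\mu)$. Primed quantities refer to a second angular momentum $m'$.

As in Ref. \cite{HN}, a short and radially uniform pulse multiplies the wave function by a phase factor $\exp(i\vartheta\cos^{2}l\phi)$. Afterwards the angular state is $(2\pi)^{-1/2}\sum_m\zeta_me^{im\phi}$. We allow the radial state to be any density matrix $\varrho$. The angular distribution at time $t$ is then
\begin{equation}
\frac{1}{2\pi}\sum_{m,m'}\zeta_m\zeta_{m'}^{*}\,{\cal V}_{mm'}(t)\,e^{i(m-m')\phi},\qquad
{\cal V}_{mm'}(t)={\rm Tr}\,[\varrho\,W_{\mu'}^{\dagger}(t)W_\mu(t)] .
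\end{equation}
For an atom on a circle, all factors ${\cal V}_{mm'}$ have modulus one. In a real trap, symmetry guarantees this only for $m'=\pm m$, while the pattern formed by localized packets involves the other pairs as well. We measure the robustness of a trap by the worst-case contrast
\begin{equation}
\kappa_{mm'}=\inf_{t\geq0}\ \inf_{\varrho}\ |{\cal V}_{mm'}(t)| .
\end{equation}
Below, $c$ and $C$ denote positive constants that may change from line to line.

\section{Free evolution in a pseudoharmonic ring}

We first consider the potential
\begin{equation}
U(\rho)=\frac{b}{2\rho^{2}}+\frac12\omega^{2}\rho^{2}, \label{ring}
\end{equation}
which for $b>0$ is a ring of radius $\rho_0=(b/\omega^{2})^{1/4}$. Its energies are $E_n(\mu)=\omega(2n+1+\mu)$ \cite{Davidson,Tan}. At the times $t_k=k\pi/\omega$ we therefore have $W_\mu(t_k)=e^{-ik\pi(1+\mu)}$, and all contrasts equal one. The question is what happens in between.

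For $\mu>0$ we introduce the operator
\begin{equation}
\Theta_\mu(t)=\mu\int_0^t ds\,W_\mu^{\dagger}(s)\,\rho^{-2}\,W_\mu(s),
\end{equation}
which represents the time integral of the angular velocity $\mu/\rho^2$. The Hellmann-Feynman theorem gives $\mu\langle n|\rho^{-2}|n\rangle=\omega$ for every level, and the off-diagonal elements average to zero over a time $\pi/\omega$. Hence $\Theta_\mu(t_k)=k\pi$. Identities of this kind are known from the theory of smoothing estimates \cite{Simon}. Since the integrand is positive,
\begin{equation}
k\pi\leq\Theta_\mu(t)\leq(k+1)\pi\qquad\mbox{for }t_k\leq t\leq t_{k+1}. \label{angle}
\end{equation}

This operator governs the dependence of the evolution on $\mu$. By Hardy's inequality all $H_\mu$ with $\mu>0$ have the same form domain. For $\psi$ and $\chi$ in that domain,
\begin{equation}
\langle\chi|W_{\mu'}^{\dagger}W_\mu-1|\psi\rangle=\frac{i}{2}(\mu'^{2}-\mu^{2})\int_0^t ds\,\langle\rho^{-1}W_{\mu'}(s)\chi|\rho^{-1}W_\mu(s)\psi\rangle .
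\end{equation}
The Cauchy-Schwarz inequality and Eq. (\ref{angle}) show that $W_\mu$ is locally Lipschitz in $\mu$ in operator norm. As $\mu'\to\mu$, the functions $\rho^{-1}W_{\mu'}(s)\chi$ remain bounded in $L^{2}(ds\,d\rho)$ and converge on each region $\rho>\epsilon$, so that they converge weakly. It follows that, for all matrix elements,
\begin{equation}
\partial_\mu W_\mu(t)=-iW_\mu(t)\Theta_\mu(t). \label{deriv}
\end{equation}

Now put $X_\mu=e^{i\pi(k+1/2)\mu}W_\mu(t)$. Equations (\ref{angle}) and (\ref{deriv}) give $\|\partial_\mu X_\mu\|\leq\pi/2$. For a unit vector $\psi$, the points $X_\mu\psi$ and $X_{\mu'}\psi$ are thus joined by a curve on the unit sphere of length at most $\pi\Delta/2$, where $\Delta=|\mu-\mu'|$. For $\Delta\leq1$ this means that ${\rm Re}\langle X_{\mu'}\psi|X_\mu\psi\rangle\geq\cos(\pi\Delta/2)$. The inequality is linear in the state, and therefore holds for mixtures too.

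The bound is optimal. Take $\omega=1$ and $t=\pi/2$. Up to a phase, $W_\mu$ then multiplies level $n$ by $(-1)^n$, so that it is the Hankel transform of order $\mu$. A product of two Hankel transforms is diagonal in the generalized basis $\rho^{-1/2+ix}$ \cite{Bruneau}, with eigenvalues
\begin{equation}
e^{i\theta(x)}=\frac{\Gamma[(1+\mu+ix)/2]\,\Gamma[(1+\mu'-ix)/2]}{\Gamma[(1+\mu-ix)/2]\,\Gamma[(1+\mu'+ix)/2]} .
\end{equation}
The phase $\theta$ is continuous and odd, and by Stirling's formula $|\theta|\to\pi\Delta/2$ for large $x$. Equal mixtures of states concentrated near $x$ and $-x$ have a contrast arbitrarily close to $|\cos\theta(x)|$. We conclude that
\begin{equation}
\kappa_{mm'}=\left\{\begin{array}{ll}\cos(\pi\Delta/2)&\mbox{for }\Delta<1,\\ 0&\mbox{for }\Delta\geq1,\end{array}\right.\qquad
\Delta=\left|\sqrt{m^{2}+b}-\sqrt{m'^{2}+b}\right| . \label{kappa}
\end{equation}
For $b>0$ all neighboring angular momenta have $\kappa_{m,m+1}>0$. The ordinary harmonic trap, $b=0$, has $\kappa_{mm'}=0$ whenever $|m|\neq|m'|$.

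The same argument controls the full wave function. Let $\mu_0=\sqrt b>0$, and define the one-dimensional wave
\begin{equation}
\Phi(\phi,t)=\frac{1}{\sqrt{2\pi}}\sum_m\zeta_m\exp\left[im\phi-i\omega t\left(\sqrt{m^{2}+b}-\sqrt b\right)\right]. \label{Phi}
\end{equation}
Equation (\ref{angle}) gives $\|\Theta_\mu-\omega t\|\leq\pi$, so that the derivative of $e^{i\omega t\mu}W_\mu$ has norm at most $\pi$. We integrate from $\mu_0$ to $\mu$ and use $\mu-\mu_0\leq m^{2}/(2\sqrt b)$. For every initial radial wave function $\psi$, the exact state $\Psi(t)$ then obeys
\begin{equation}
\left\|\Psi(t)-[W_{\mu_0}(t)\psi]\,\Phi(t)\right\|\leq\frac{\pi\langle m^{4}\rangle^{1/2}}{2\sqrt b}\qquad\mbox{for all }t\geq0, \label{uniform}
\end{equation}
where the average has the weights $|\zeta_m|^2$. The error vanishes at each $t_k$. The frequencies in Eq. (\ref{Phi}) differ by at most $\omega m^{4}/(8b^{3/2})$ from the values $m^{2}/(2\rho_0^{2})$ used in Ref. \cite{HN}.

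In ordinary units $\sqrt b=M\omega\rho_0^{2}/\hbar$. For $^{87}$Rb with $\omega/2\pi=1$ kHz and $\rho_0=100\ \mu$m this equals $8.6\times10^{4}$. In the example of Ref. \cite{HN}, the first five diffraction orders on either side have $|m|\leq110$. For all pairs in this range, Eq. (\ref{kappa}) guarantees a contrast above $0.99$, at any time and any radial temperature.

\section{Dephasing by radial dispersion}

We return to a general trap, and show that $\kappa_{mm'}>0$ requires the differences $\delta_n=E_n(\mu')-E_n(\mu)$ to be independent of $n$. It is known that two evolutions with different spectra eventually reach a norm distance $\sqrt2$ \cite{Burgarth}. We need more, since an overall time-dependent phase does not affect the contrast.

Suppose that $\gamma=\delta_n-\delta_k>0$ for some $n$ and $k$. Choose a real unit vector $\psi$ in the span of the levels $0,\ldots,n$ of $H_\mu$ that is orthogonal to the levels $0,\ldots,n-1$ of $H_{\mu'}$. Likewise, choose a real unit vector $\chi$ in the span of the levels $0,\ldots,k$ of $H_{\mu'}$ that is orthogonal to the levels $0,\ldots,k-1$ of $H_\mu$. The functions
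\begin{equation}
f(t)=\langle\psi|W_{\mu'}^{\dagger}W_\mu|\psi\rangle,\qquad g(t)=\langle\chi|W_{\mu'}^{\dagger}W_\mu|\chi\rangle
\end{equation}
are absolutely convergent sums of terms $e^{i\nu t}$ with real coefficients. In $f$ all frequencies obey $\nu\geq\delta_n$, and in $g$ they obey $\nu\leq\delta_k$. Hence $F=fg^{*}$ contains only frequencies $\nu\geq\gamma$, and $F(-t)=F(t)^{*}$.

Assume that every mixture of $\psi$ and $\chi$ has contrast at least $\kappa>0$ for $0\leq t\leq T$. The segment from $f(t)$ to $g(t)$ then lies in the unit disc, at a distance at least $\kappa$ from the origin. For $|t|\leq T$ this confines $F(t)$ to the set
\begin{equation}
{\cal K}=\{z:\ \kappa^{2}\leq|z|\leq1,\ |\arg z|\leq2\arccos\kappa\}.
\end{equation}
The complement of ${\cal K}\cup\{0\}$ is connected. By Runge's theorem there is a polynomial $P$ with $P(0)=1$ and $|P|\leq1/2$ on ${\cal K}$. Let $M_\kappa$ be the maximum of $|P|$ on the unit disc. The normalized Fej\'er weight $(1-\cos\gamma t)/(\pi\gamma t^{2})$ averages all frequencies $\nu\geq\gamma$ to zero, so that
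\begin{equation}
1=\int_{-\infty}^{\infty}dt\,P(F(t))\,\frac{1-\cos\gamma t}{\pi\gamma t^{2}}\leq\frac12+\frac{4M_\kappa}{\pi\gamma T}.
\end{equation}
Thus $T\leq8M_\kappa/(\pi\gamma)$. For some state of finite energy, the contrast falls below any given $\kappa$ on the time scale $1/\gamma$.

In the cylindrical box of Ref. \cite{HN}, the asymptotic form of the Bessel zeros shows that $\delta_n$ is unbounded whenever $|m|\neq|m'|$. All these pairs have $\kappa_{mm'}=0$, although the early fringes of a particular packet may well survive.

In general, if a set ${\cal M}$ of nonnegative angular momenta is linked by pairs with $\kappa_{mm'}>0$, the spectrum must separate as
\begin{equation}
E_n(\mu)=e_n+\varepsilon_m\qquad\mbox{for all }n\mbox{ and all }m\in{\cal M}. \label{sep}
\end{equation}
It remains to find the traps that satisfy Eq. (\ref{sep}), with $e_n$ and $\varepsilon_m$ unknown.

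\section{Radial partition function}

In this section ${\cal M}$ has at least three elements. We study $Z_\mu(\beta)=\sum_ne^{-\beta E_n(\mu)}$ for small $\beta$, using the Feynman-Kac formula.

Let $Y_t$, $0\leq t\leq1$, be a Brownian bridge from $y$ to $y$, with law $P_y$. We give the loops that stay positive the measure $dN=(2\pi)^{-1/2}dy\,dP_y$. A bar denotes the average along the loop, and we define
\begin{equation}
\tau=\frac12\overline{Y^{-2}},\qquad dN_\mu=e^{-\sigma\tau}dN,\qquad v(y)=\beta u(\sqrt\beta\,y),\qquad d=\max_t|Y_t-y| .
\end{equation}
Then
\begin{equation}
Z_\mu=\int e^{-\bar v}\,dN_\mu . \label{FK}
\end{equation}

We use the following standard properties of these Bessel bridges \cite{Revuz}. Under $N_\mu$, each $Y_t$ has the bounded density
\begin{equation}
p_\mu(y)=y\,e^{-y^{2}}I_\mu(y^{2})=\frac{1}{\sqrt{2\pi}}\left[1-\frac{\sigma}{2y^{2}}+\frac{\sigma(\sigma-2)}{8y^{4}}+O(y^{-6})\right], \label{pmu}
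\end{equation}
where the expansion refers to large $y$. Furthermore $N_\mu\leq N_0$, and $N_0$ describes the radius of a planar Brownian path that returns to its initial circle. Hence $d$ has Gaussian tails, uniformly in $y$.

We call a loop regular if $y\geq y_0$ and $d\leq y/2$, with $y_0$ a large constant. Regular loops have $\tau\leq2/y^{2}$. The other loops have $y\leq y_0+2d$, so that every power of $1+d$ is integrable over them.

For $\mu<\mu'$ the measure $N_\mu-N_{\mu'}$ is positive, and it is finite by Eq. (\ref{pmu}). This implies that $Z_\mu$ is finite on ${\cal M}$. Indeed, with an extra wall at radius $R$, the sum of the positive terms $e^{-\beta E_n(\mu)}-e^{-\beta E_n(\mu')}$ is bounded uniformly in $R$. Fatou's lemma and Eq. (\ref{sep}) then bound $(1-e^{-\beta(\varepsilon_{m'}-\varepsilon_m)})Z_\mu$.

As $\beta\to0$, we have $\bar v\to0$ on every loop, and $v\geq-C\beta$. By dominated convergence, $Z_\mu-Z_{\mu'}$ tends to the total mass of $N_\mu-N_{\mu'}$, whatever the trap. This mass equals $(\mu'-\mu)/2$, as is seen from the oscillator $u_0=\rho^{2}/2$, for which
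\begin{equation}
Z_\mu^{0}=\frac{e^{-\beta\mu}}{2\sinh\beta}.
\end{equation}
On the other hand, Eq. (\ref{sep}) gives $Z_\mu=e^{-\beta\varepsilon_m}z(\beta)$, with $z=\sum_ne^{-\beta e_n}$. Therefore $\beta z(\beta)$ has a positive limit $1/(2\omega)$, and $\varepsilon_m=\omega\mu+{\rm const}$. We absorb the constant in $e_n$ and choose the unit of length such that $\omega=1$. The result is
\begin{equation}
Z_\mu=\Lambda(\beta)Z_\mu^{0}\quad\mbox{on }{\cal M},\qquad\Lambda(\beta)\to1, \label{ratio}
\end{equation}
with $\Lambda$ independent of $\mu$.

This relation limits the growth of the potential. Add a constant to make $u\geq0$, which preserves the form of Eq. (\ref{ratio}). Then
\begin{equation}
\frac{1}{\mu'-\mu}\int(1-e^{-\bar v})\,d(N_\mu-N_{\mu'})=\frac{1-\Lambda}{2}+O(\beta). \label{deficit}
\end{equation}
The irregular loops contribute $O(\beta)$ to the left side, because $u$ is bounded near the axis and $d$ has Gaussian tails. The regular loops contribute $(\mu+\mu')[1+O(y_0^{-2})]\,h$, where
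\begin{equation}
h=\int_{\rm reg}(1-e^{-\bar v})\,\tau\,dN\geq0 .
\end{equation}
We subtract Eq. (\ref{deficit}) for two pairs with different values of $\mu+\mu'$. For sufficiently large $y_0$ this yields $h=O(\beta)$.

Suppose that $u\geq1/\beta$ for all $\rho\geq r$, with $r$ bounded away from zero and $\beta$ small. The regular loops with $y\geq2r/\sqrt\beta$ have $\bar v\geq1$, and give $h\geq c\sqrt\beta/r$. Consequently
\begin{equation}
r\geq c/\sqrt\beta . \label{growth}
\end{equation}
A hard wall violates this inequality, with $r=a$. Three angular momenta are thus enough to exclude every trap with an outer wall.

An annular trap with an inner wall is not of the form (\ref{trap}), but it is excluded as well. There $\tau=O(\beta)$ on all allowed loops, and Eq. (\ref{FK}) gives $Z_\mu-Z_{\mu'}\sim C(\mu'^{2}-\mu^{2})\sqrt\beta$. This makes $\varepsilon_m$ affine in $m^{2}$. That is impossible at three points, since by the variational principle the lowest energy is strictly concave in $m^{2}$.

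\section{Smooth traps}

We now assume that ${\cal M}$ has five elements, that $u$ is four times continuously differentiable as a function on the plane, and that $u$ is convex for large $\rho$. We show that $q=u-u_0$ is constant.

For large $r$, Eq. (\ref{growth}) with $\beta=1/u(r)$ gives $u(r)\leq Cr^{2}$. With the same $\beta$ we have $v\leq1$ for $y\leq r/\sqrt\beta$, so that $Z_\mu\geq cr/\sqrt\beta$. Since $Z_\mu=O(1/\beta)$, also $u(r)\geq cr^{2}$. Convexity then gives $u'(r)\leq Cr$. From here on we choose $u(0)=0$. Together with the smoothness on the axis, we have for all $\rho$
\begin{equation}
u\geq c\rho^{2}-C,\qquad|u'|\leq C\rho,\qquad|q-q_2\rho^{2}|\leq C\rho^{4}, \label{bounds}
\end{equation}
with $q_2=q''(0)/2$.

First we remove the path integral. The quantity $J=\overline{e^{-v}}-e^{-\bar v}$ obeys $0\leq J\leq(\max v-\min v)^{2}e^{-\min v}$, with the extrema taken along the loop. By Eq. (\ref{bounds}), $\max v-\min v\leq C\beta^{2}(y+d)d$. The irregular loops therefore contribute $O(\beta^{4})$ to $\int J\,dN_\mu$. On regular loops,
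\begin{equation}
J\leq C\beta^{4}y^{2}d^{2}e^{-c\beta^{2}y^{2}},\qquad dN_\mu=[1+O(y^{-2})]\,dN .
\end{equation}
Hence $\int J\,dN_\mu$ is the sum of a term $O(\beta)$ that is independent of $\mu$ and a remainder $O(\beta^{3})$. The same holds for the oscillator, where $v_0=\beta^{2}y^{2}/2$. With $D=e^{-v}-e^{-v_0}$ we obtain
\begin{equation}
Z_\mu-Z_\mu^{0}=\int_0^\infty p_\mu D\,dy+j(\beta)+O(\beta^{3}),\qquad j(\beta)=O(\beta), \label{classical}
\end{equation}
where $j$ does not depend on $\mu$.

Next we expand the integral. Equation (\ref{bounds}) gives $D=-q_2\beta^{2}y^{2}+\tilde D$, with $|\tilde D|\leq C\beta^{3}y^{4}$ for all $y$. Write $\sqrt{2\pi}\,p_\mu=1-\sigma/(2y^{2})+k_\mu(y)$. We use the Mellin transform
\begin{equation}
\int_0^\infty x^{s-1}e^{-x}I_\mu(x)\,dx=\frac{\Gamma(s+\mu)\,\Gamma(1/2-s)}{2^{s}\sqrt\pi\,\Gamma(1+\mu-s)},\qquad-\mu<s<\frac12 .
\end{equation}
Continuation to $s=2$ subtracts the first two terms of the expansion (\ref{pmu}), and gives $\int_0^\infty k_\mu y^{2}dy=\sqrt{2\pi}(\mu^{3}-\mu)/6$. Moreover, $y^{4}k_\mu-\sigma(\sigma-2)/8$ is absolutely integrable. We introduce
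\begin{equation}
T_0=\int_0^\infty D\,dy,\qquad T_1=\int_0^\infty\frac{D}{y^{2}}\,dy,\qquad T_2=\int_0^\infty\frac{\tilde D}{y^{4}}\,dy,
\end{equation}
and $\eta=\sqrt{2\pi}(\Lambda-1)/(2\sinh\beta)$. Equations (\ref{ratio}) and (\ref{classical}) now become
\begin{equation}
\eta\,e^{-\beta\mu}=T_0+\sqrt{2\pi}\,j-\frac{\sigma}{2}T_1+\frac{\sigma(\sigma-2)}{8}T_2-\frac{\sqrt{2\pi}}{6}q_2\beta^{2}(\mu^{3}-\mu)+O(\beta^{3}). \label{five}
\end{equation}

Apart from errors $O(\eta\beta^{5})$ and $O(\beta^{3})$, both sides are polynomials of degree four in $\mu$. They agree at five fixed points, so that their coefficients agree to the same accuracy. The coefficient of $\mu$ gives $\eta=O(\beta)$. That of $\mu^{3}$ then gives $q_2=0$, after which the coefficient of $\mu$ improves the estimate to $\eta=O(\beta^{2})$. The coefficients of $\mu^{4}$, $\mu^{2}$ and $1$ give in turn
\begin{equation}
T_2=O(\beta^{3}),\qquad T_1=O(\beta^{3}),\qquad T_0=O(\beta).
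\end{equation}
In the original variable, the last two estimates read
\begin{eqnarray}
A(\beta)&\equiv&\int_0^\infty\left(e^{-\beta u}-e^{-\beta u_0}\right)d\rho=\beta^{1/2}T_0=O(\beta^{3/2}),\nonumber\\
B(\beta)&\equiv&\int_0^\infty\frac{e^{-\beta u}-e^{-\beta u_0}}{\beta\rho^{2}}\,d\rho=\beta^{-3/2}T_1=O(\beta^{3/2}). \label{AB}
\end{eqnarray}

Finally we form a combination with a definite sign, in the spirit of Ambarzumian's theorem \cite{Ambarzumian}. Differentiation under the integral, which Eq. (\ref{bounds}) permits, gives
\begin{equation}
S(\beta)\equiv\frac{dB}{d\beta}+\frac{A}{2\beta}=\int_0^\infty e^{-\beta\rho^{2}/2}\,\frac{1-(1+\beta q)e^{-\beta q}}{\beta^{2}\rho^{2}}\,d\rho .
\end{equation}
The integrand is nonnegative, because $e^{x}\geq1+x$. By Fatou's lemma,
\begin{equation}
\liminf_{\beta\to0}S(\beta)\geq\frac12\int_0^\infty\frac{q^{2}}{\rho^{2}}\,d\rho .
\end{equation}
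Equation (\ref{AB}), however, shows that the mean of $S$ over the interval $(0,\beta)$ is $O(\beta^{1/2})$. Hence $q=0$, and the trap is pseudoharmonic.

\section{Traps of arbitrary shape}

Smoothness and convexity can be dropped when $\sum1/m=\infty$, where the sum runs over the positive elements of ${\cal M}$. Uniqueness arguments based on this M\"untz condition are familiar in inverse problems \cite{Gobin,Ramm}. We use it to extend Eq. (\ref{ratio}) to continuous $\mu$. Walls have already been excluded.

Fix a value $\mu_1>0$ belonging to ${\cal M}$, and take $\lambda$ so large that $u+\lambda\geq1$. Put $L=H_{\mu_1}+\lambda$ and $K=L^{-1/2}(2\rho^{2})^{-1}L^{-1/2}$. Hardy's inequality gives $0\leq K\leq\mu_1^{-2}$. For $s=\mu^{2}-\mu_1^{2}\geq0$ we have
\begin{equation}
G(\mu)\equiv\sum_n\left[\frac{1}{E_n(\mu_1)+\lambda}-\frac{1}{E_n(\mu)+\lambda}\right]
={\rm Tr}\left[L^{-1/2}\frac{sK}{1+sK}L^{-1/2}\right]=\int\frac{sk}{1+sk}\,d\nu(k).
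\end{equation}
The first equality follows from Ky Fan's principle for sums of eigenvalues. The second follows from the spectral theorem for $K$, with a positive measure $\nu$ on $[0,\mu_1^{-2}]$.

On ${\cal M}$, the function $G$ coincides with
\begin{equation}
G_0(\mu)=\sum_n\left[\frac{1}{e_n+\mu_1+\lambda}-\frac{1}{e_n+\mu+\lambda}\right].
\end{equation}
Since $z(\beta)=O(1/\beta)$, this series converges, and it is analytic and $O(|\mu|)$ in the half plane ${\rm Re}\,\mu>\mu_1$. In particular $G$ is finite for some $s>0$, so that $\int k\,d\nu<\infty$.

In the same half plane, $1+sk=k(\mu+ir)(\mu-ir)$ with real $r$, and hence $|1+sk|\geq k\mu_1^{2}$. Also $|1+sk|\geq1/2$ when $|s|k\leq1/2$. These two bounds show that $G$ is analytic and polynomially bounded there. The zeros $\mu_j$ of a nonzero function of this kind that lie on the real axis must satisfy the Blaschke condition, so that $\sum1/\mu_j$ converges over the large zeros. Therefore $G=G_0$.

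This holds for all large $\lambda$, and $G$ is the Laplace transform of $Z_{\mu_1}-Z_\mu$ with respect to $\beta$. It follows that Eq. (\ref{ratio}) is valid for all real $\mu\geq\mu_1$.

According to Eq. (\ref{FK}), $Z_\mu$ is itself a Laplace transform in $\sigma$. The distribution of $\tau$ under $e^{-\bar v}dN$ is thus $\Lambda$ times its distribution under $e^{-\bar v_0}dN$. We express this in terms of $X=\sqrt\beta\,Y$, which is a Brownian bridge of duration $\beta$ based at $\rho=\sqrt\beta\,y$. The radius $\rho_*=(\beta/2\tau)^{1/2}$ lies between the minimum and the maximum of $X$. For any continuous function $w$ with compact support in $(0,\infty)$ we obtain
\begin{equation}
\int d\rho\ {\rm E}\left[w(\rho_*)\,\frac{e^{-\beta\bar u}-e^{-\beta\bar u_0}}{\beta}\right]=\frac{\Lambda-1}{\beta}\int d\rho\ {\rm E}\left[w(\rho_*)\,e^{-\beta\bar u_0}\right],
\end{equation}
where the expectation is restricted to positive bridges.

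Every contributing bridge meets the support of $w$. Those that move more than a fixed distance from their starting point contribute $O(e^{-c/\beta})$. As $\beta\to0$, the left side therefore tends to $-\int wq\,d\rho$, and the integral on the right tends to $\int w\,d\rho$. Since $\Lambda$ does not depend on $w$, the function $q$ is constant.

Combined with Secs. III--VI, this completes the classification.

{\it Consider a trap of the form (\ref{trap}), and assume one of the following.}

{\it (a) The function $u$ is $C^{4}$ on the plane and convex for large $\rho$, and $\kappa_{m_jm_{j+1}}>0$ for $j=1,\ldots,4$, for some angular momenta $0\leq m_1<\cdots<m_5$.}

{\it (b) $\kappa_{m,m+1}>0$ for all sufficiently large $m$.}

{\it Then, up to an additive constant, the trap is the pseudoharmonic ring (\ref{ring}) with $b>0$. Conversely, this ring has $\kappa_{m,m+1}>0$ for all $m$, with the exact value (\ref{kappa}).}

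\section{Conclusions}

We have determined when the mirror-free interferometer of Ref. \cite{HN} is robust against radial dispersion. In a pseudoharmonic ring the contrast between two angular momenta with $\Delta<1$ never falls below $\cos(\pi\Delta/2)$, and it returns to one in every radial period. The one-dimensional diffraction pattern (\ref{Phi}) is then valid with an error that depends neither on time nor on the radial state. In every other trap considered, some radial state loses its contrast to any prescribed degree. Behind this lies a spectral fact that may be of separate interest: exact additivity of vibrational and rotational energies characterizes the pseudoharmonic potential, and for smooth traps that are convex at large distance it needs to hold for only five angular momenta.

We do not know whether five is the smallest possible number. The converse concerns the worst radial state, and a specially prepared state can perform well in other traps. We have also neglected atomic interactions and departures from cylindrical symmetry. A laboratory potential will differ from Eq. (\ref{ring}) by some $\delta U$, certainly near the axis. This adds at most $\int_0^t\|\delta U\,\Psi(s)\|\,ds$ to the error in Eq. (\ref{uniform}), so that for a finite run the shape matters only where the atom has appreciable amplitude.

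\end{document}
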